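\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Easy Fact}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\HH}{\mathcal H}
\newcommand{\ol}{\overline}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\title[Canonical triangulations and cone angles]{On canonical triangulations
of torus bundles with a cone singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the monodromy triangulation of a hyperbolic once-punctured
torus bundle stays geometric, and convex in the sense of Epstein and Penner,
when the cusp is deformed to a cone singularity of any angle less than
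$2\pi$. This range is optimal. The proof also yields doubly degenerate cone
manifolds with arbitrary irrational ends.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ol T:=\R^2/\Z^2$ and $T:=\ol T\smallsetminus\{0\}$, and let
$\varphi\in\mathrm{SL}_2(\Z)$ have two distinct real eigenvalues. Write
$M_\varphi$ for the mapping torus of $\varphi$ acting on $\ol T$, and $\Sigma$
for the closed curve traced in it by the origin. The punctured torus bundle
$V_\varphi:=M_\varphi\smallsetminus\Sigma$ carries the \emph{monodromy
triangulation} $\HH$ of Floyd and Hatcher \cite{FH}.

For $h\in\C$, say that $\HH$ is \emph{geometric at $h$} if its tetrahedra can
be given positively oriented ideal shapes which glue to a hyperbolic metric on
$V_\varphi$, possibly incomplete, in which the boundary of the fiber has
logarithmic holonomy $h$. Gu\'eritaud \cite{GF} proved that $\HH$ realizes the
complete metric, so it is geometric at $0$. We extend this to the whole range
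of cone angles.

\begin{theorem}\label{main}
Let $\theta$ be real. The triangulation $\HH$ is geometric at $i\theta$ if and
only if $|\theta|<2\pi$. The shapes are then unique and depend analytically on
$\theta$. For $\theta\neq0$, the metric completion is a hyperbolic cone
structure on $M_\varphi$ with angle $|\theta|$ along $\Sigma$, and $\HH$ is
its unique Delaunay cellulation.
\end{theorem}

The sign of $\theta$ records the direction in which the tetrahedra spin along
$\Sigma$. ``Delaunay'' refers to the convexity condition of Epstein and Penner
\cite{EP}, imposed in the infinite cyclic cover with respect to that direction
(Definition \ref{delaunay}). No other holonomy, imaginary or not, works for
all monodromies.

\begin{theorem}\label{sharp}
If $h\in\C$ is not in the segment $i(-2\pi,2\pi)$, then for all large $n$ the
triangulation of the bundle with monodromy $R^nL^n$ is not geometric at $h$.
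\end{theorem}

Here $R$ and $L$ are the two standard transvections. Our estimates are uniform
in the monodromy, which allows us to drop periodicity.

\begin{theorem}\label{infinite}
Let $\nu^-\ne\nu^+$ be irrational slopes and $0<\theta<2\pi$. There is a
complete hyperbolic cone metric on $\ol T\times\R$, with angle $\theta$ along
$\{0\}\times\R$, in which the layered triangulation of $T\times\R$ from
$\nu^-$ to $\nu^+$ is geometric and Delaunay. It is doubly degenerate: simple
closed curves of $T$ with slopes tending to $\nu^\pm$ have representatives of
bounded length exiting the two ends.
\end{theorem}

For $\theta=0$, canonicity is due to Akiyoshi \cite{A1} and Lackenby \cite{L},
and infinite ends are treated in \cite{A1,G}. The existence of cone structures
on $M_\varphi$ for all angles in $(0,2\pi)$ is a theorem of Heusener, Porti
and Su\'arez \cite{HPS}; the new content of Theorem \ref{main} is the
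triangulation. To our knowledge, positivity was previously available for
general $\varphi$ only near the two ends of the interval: near $0$ by
perturbing \cite{GF}, and near $2\pi$ by Danciger's regeneration theorem
\cite{D}. For the figure-eight knot it can be read from Thurston's explicit
solution \cite[Chapter 4]{T}. Ge \cite{Ge} recently proved that every cusped
hyperbolic $3$--manifold has a geometric triangulation, but the corresponding
statement for spun triangulations can fail after filling \cite{C,FPS}.

J{\o}rgensen \cite{J} described Ford domains for the figure-eight monodromy
and the angles $2\pi/p$. Akiyoshi \cite{A2} has proposed extending
J{\o}rgensen's theory of punctured torus groups to the torus with one cone
point. Corollary \ref{ford} gives the Ford domains for all monodromies and all
angles $2\pi/p$.

Two stronger statements are not proved here. First, for angles other than
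$2\pi/p$ we establish convexity and uniqueness of the cellulation, but not its
duality with a Ford domain. Second, we do not show that $(M_\varphi,\Sigma)$
has only one cone structure of each angle. For angles up to $\pi$ this is
Kojima's theorem \cite{K}; for larger angles we rely on no such result, and
only local rigidity \cite{HK} is available to us.

The proof is by continuity in $\theta$, in the spirit of J{\o}rgensen's method
\cite{ASWY}, starting from the theorem of \cite{GF}. Positivity of the shapes
is not evidently a closed condition. It becomes closed once we add two
families of inequalities, one on angles and one on the imaginary parts of
traces. The second family turns out to contain the Epstein--Penner convexity
condition.

Section \ref{equations} sets up the gluing equations and Section \ref{traces}
introduces the traces. Flat tetrahedra are excluded in Section \ref{flat} and
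the remaining degenerations in Section \ref{all}. Section \ref{canonical}
proves canonicity. Theorems \ref{sharp} and \ref{infinite} occupy Sections
\ref{example} and \ref{ends}, and Section \ref{applications} contains
applications.

\section{The triangulation and its gluing equations}\label{equations}

\subsection{Tetrahedra}
We use the description in \cite[Sections 2--4]{GF}. An oriented line joining
two irrational points of $\partial\mathbb H^2$ crosses a sequence
$(e_k)_{k\in\Z}$ of Farey edges. The edges $e_k,e_{k+1}$ share an endpoint,
the \emph{pivot}. We record the letter $L$ and set $\varepsilon_k:=1$ if the
pivot is on the left, and record $R$ and set $\varepsilon_k:=-1$ otherwise.
In the resulting word $\Omega$, the maximal blocks of equal letters are finite
and are called \emph{syllables}. The index $k$ is a \emph{hinge} if
$\varepsilon_{k-1}\ne\varepsilon_k$.

The Farey triangle between $e_k$ and $e_{k+1}$ defines an ideal triangulation
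$S_k$ of $T$. The surfaces $S_{k-1}$ and $S_k$ are the bottom and top of a
tetrahedron $\Delta_k$. Two opposite edges of $\Delta_k$ are the bottom and top
\emph{diagonals}; their slopes are the Farey vertices facing $e_k$ from behind
and from ahead. Of the other four edges, two have the slope of the right end
of $e_k$ and two that of the left end. The $\Delta_k$ form the \emph{layered
triangulation} of $T\times\R$.

If the line is the axis of $\varphi$, then $\Omega$ has a period $m$ and $\HH$
is the quotient by a map sending $\Delta_k$ to $\Delta_{k+m}$. Changing
$\varphi$ to $-\varphi$ composes this map with the hyperelliptic involution,
which affects none of the equations below.

\subsection{Equations}
Let $Q$ be the open first quadrant of $\C$. A positively oriented shape for
$\Delta_k$ is specified by
\[c_k=e^{\zeta_k}\in Q,\qquad w_k:=\im\zeta_k\in(0,\pi/2),\]
where $-c_k^{-2}$ is the shape parameter at the diagonals. For a suitable
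orientation of $T\times\R$, the parameters at the right and left edges are
$1+c_k^2$ and $c_k^2/(1+c_k^2)$ for all $k$. The logarithms of the three
parameters are $\pi i-2\zeta_k$ and $\zeta_k\pm\log(2\cosh\zeta_k)$, with the
principal branch.

\begin{lemma}\label{glue}
These shapes glue to a hyperbolic metric in which the boundary of the fiber,
suitably oriented, has logarithmic holonomy $4it$ if and only if, for all $k$,
\begin{equation}\label{E}
\log(2\cosh\zeta_k)=\varepsilon_{k-1}\zeta_{k-1}
-\frac{\varepsilon_{k-1}+\varepsilon_k}2\,\zeta_k+\varepsilon_k\zeta_{k+1}
+\frac{\varepsilon_{k-1}-\varepsilon_k}2\,it .
\end{equation}
\end{lemma}

\begin{proof}
We complexify the computation of \cite[Section 5]{GF}. Define the
\emph{pleating} of $S_k$ at an edge to be the sum of the logarithmic
parameters below $S_k$ at that edge, minus $\pi i$. The holonomy around the
puncture is twice the sum of the three pleatings. So if the shapes glue as
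required, the pleatings at the top diagonal of $\Delta_k$, at the bottom
diagonal of $\Delta_{k+1}$ and at the pivot are
\begin{equation}\label{pleat}
-2\zeta_k,\qquad 2\zeta_{k+1},\qquad 2\zeta_k-2\zeta_{k+1}+2it .
\end{equation}
The logarithmic parameter of $\Delta_k$ at its right edges is half the
increase of the pleating there from $S_{k-1}$ to $S_k$. According as the
letters around $k$ are $LL$, $RR$, $LR$ or $RL$, this equals
\[\zeta_{k-1}+\zeta_{k+1},\quad 2\zeta_k-\zeta_{k-1}-\zeta_{k+1},\quad
\zeta_{k-1}+\zeta_k-\zeta_{k+1}+it,\quad
-\zeta_{k-1}+\zeta_k+\zeta_{k+1}-it,\]
which is \eqref{E}. Conversely, \eqref{E} says that the right and left
parameters are half the increases of the numbers \eqref{pleat}. The sum around
each edge then telescopes to $2\pi i$, and \eqref{pleat} gives the pleatings.
\end{proof}

Part (b) of the next lemma is an instance of the general rigidity of positive
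triangulations \cite{R,C}.

\begin{lemma}\label{unique}
Let $\Omega$ have period $m$ and let $t\in\C$. Consider $m$--periodic
solutions of \eqref{E} with all $c_k\in Q$.
\begin{enumerate}
\item[(a)] If there is a solution, then $|\re t|<\pi/2$.
\item[(b)] There is at most one solution, and the Jacobian of \eqref{E} is
invertible there.
\end{enumerate}
\end{lemma}

\begin{proof}
Positivity of the dihedral angles means $|\im\log(2\cosh\zeta_k)|<w_k$. Hence
$(w_k)$ is concave between consecutive hinges, and
$|w_{k-1}-w_{k+1}+\re t|<w_k$ at each hinge. Choose a hinge with $w_k$
minimal. By concavity $w_{k\pm1}\ge w_k$, so $-w_{k-1}<\re t<w_{k+1}$. This
proves (a).

The right side of \eqref{E} is $B\zeta$ plus a constant, where $B$ is a real
symmetric $m\times m$ matrix. If $D$ is diagonal with entries in the upper
half-plane, then $\im\bigl(v^*(D-B)v\bigr)>0$ for $v\ne0$, so $D-B$ is
invertible. Now $\im\tanh\zeta>0$ in the strip $0<\im\zeta<\pi/2$, so the
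Jacobian has this form. The difference of two solutions is also killed by such
a matrix, obtained by averaging $\tanh$ along segments.
\end{proof}

Put $\lambda:=e^{it}$. The exponential of \eqref{E} is
\begin{equation}\label{M}
\begin{array}{c|cccc}
\text{letters around }k& LL& RR& LR& RL\\ \hline
c_k+c_k^{-1}&\dfrac{c_{k-1}c_{k+1}}{c_k}&\dfrac{c_k}{c_{k-1}c_{k+1}}&
\dfrac{\lambda c_{k-1}}{c_{k+1}}&\dfrac{c_{k+1}}{\lambda c_{k-1}}
\rule{0pt}{18pt}
\end{array}
\end{equation}
By a \emph{solution} we now mean a sequence of nonzero complex numbers
satisfying \eqref{M}. If all $c_k\in Q$ and $|\re t|<\pi/2$, then the imaginary
parts of the two sides of \eqref{E} differ by less than $2\pi$, so \eqref{M}
implies \eqref{E}. Reading $\Omega$ backwards changes $t$ to $-t$, so when $t$
is real we may assume $t\ge0$.

\section{Syllables and traces}\label{traces}

Fix a solution, and a syllable bounded by the hinges $k$ and $k+n$. For
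$0\le j\le n$ set
\[u_j:=c_{k+j}\ \text{ if the syllable is }L^n,\qquad
u_j:=1/\,\ol{c_{k+j}}\ \text{ if it is }R^n .\]
Note that $\omega_j:=\arg u_j=\arg c_{k+j}$ in both cases. Primes will refer
to the next syllable. In this section $t$ may be complex, with the convention
that $t$ is replaced by $\ol t$, and $\lambda$ by $1/\ol\lambda$, in the
syllables $R^n$.

By \eqref{M} we have $u_{j-1}u_{j+1}=1+u_j^2$ for $0<j<n$. Therefore
\begin{equation}\label{tau}
\tau:=\frac{u_j}{u_{j+1}}+\frac{u_{j+1}}{u_j}+\frac1{u_ju_{j+1}}
\end{equation}
is independent of $j\in\{0,\dots,n-1\}$, and $(u_j)$ extends to all $j\in\Z$
so that
\begin{equation}\label{rec}
u_{j-1}+u_{j+1}=\tau u_j,\qquad u_{j-1}u_{j+1}=1+u_j^2 .
\end{equation}
Define
\[\alpha:=\frac{u_{-1}}{u_0},\qquad\beta:=\frac{u_{n+1}}{u_n},\qquad
\sigma_j:=\lambda u_{j-1}+\lambda^{-1}u_{j+1}.\]
From \eqref{rec} we get
\begin{equation}\label{markov}
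\sigma_{j-1}+\sigma_{j+1}=\tau\sigma_j,\qquad
\tau^2+\sigma_j^2+\sigma_{j+1}^2-\tau\sigma_j\sigma_{j+1}=4\sin^2t .
\end{equation}
Up to sign and complex conjugation, $\tau$ and $\sigma_j$ are the traces of
the simple closed curves whose slopes are the pivot and the other end of
$e_{k+j}$. We need only the algebraic identities.

\begin{lemma}\label{hinge}
Consecutive syllables are related by
\begin{gather}
u'_0=1/\,\ol{u_n},\qquad \beta=\lambda\,\ol{u'_1},\qquad
\alpha'=\ol{\lambda u_{n-1}},\label{h1}\\
\ol{\tau'}=\sigma_n,\qquad\ol{\sigma'_0}=\tau,\qquad
\ol{\sigma'_1}=\sigma_{n+1}
=\lambda u_n+\frac1{\lambda u_n}+\frac{\beta^2u_n}\lambda.\label{h2}
\end{gather}
\end{lemma}

\begin{proof}
We have $\beta=(u_n+u_n^{-1})/u_{n-1}$ and $\alpha'=(u'_0+1/u'_0)/u'_1$, so
\eqref{h1} restates the last two columns of \eqref{M}. For \eqref{h2},
substitute \eqref{h1} and $\lambda'=1/\ol\lambda$ into
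\[\tau'=\alpha'+\frac{u'_1}{u'_0},\qquad
\sigma'_0=\lambda'\alpha'u'_0+\frac{u'_1}{\lambda'},\qquad
\sigma'_1=\lambda'u'_0+\frac{1+(u'_1)^2}{\lambda'u'_0},\]
and use $u_{n+2}=(1+u_{n+1}^2)/u_n$.
\end{proof}

The next proof is Bowditch's escape argument \cite{B}; see also \cite{TWZ}.

\begin{lemma}\label{escape}
For a periodic solution, $\min\{|\tau|,|\sigma_j|\}\le2$ for $0\le j\le n$.
Consequently $|\tau|$ is bounded in terms of $|\sin t|$ alone, and
$|\tau|\le6$ if $t$ is real.
\end{lemma}

\begin{proof}
Label the pivot by $|\tau|$ and the other end of $e_{k+j}$ by $|\sigma_j|$. By
\eqref{h2} the labels from different syllables agree. If the ends of a crossed
edge have labels $p,q$, then by \eqref{markov} and \eqref{h2} the labels of
the two vertices facing it add up to at least $pq$.

Suppose $p,q>2$. One facing label $r$ is at least $pq/2>\max\{p,q\}$. Move to
the next crossed edge on that side. Its ends have labels $r$ and one of $p,q$,
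and the vertex left behind has label less than $r$. So the new vertex has label
greater than $2r-r=r$. Repeating this produces a strictly increasing sequence
of labels, contrary to periodicity.

If $|\tau|>2$, then $|\sigma_0|,|\sigma_1|\le2$, and \eqref{markov} gives
$|\tau|^2\le4|\tau|+8+4|\sin t|^2$.
\end{proof}

\section{Ruling out flat tetrahedra}\label{flat}

Until Section \ref{example}, $t$ is real and lies in $[0,\pi/2)$.

\begin{definition}
A solution is \emph{weakly admissible} if in every syllable
\[0\le\omega_j\le\pi/2\quad\text{and}\quad\im\sigma_j\ge0
\quad(0\le j\le n),\qquad\text{and}\qquad\omega_1\ge t .\]
It is \emph{admissible} if all these inequalities are strict.
\end{definition}

By \eqref{h2}, an admissible solution has $\im\tau<0$ in every syllable. We
will use the numbers $J_j:=\im(u_{j+1}\ol{u_j})$, which satisfy
\begin{equation}\label{flux}
J_j-J_{j-1}=|u_j|^2\im\tau,\qquad J_{-1}=-|u_0|^2\im\alpha,\qquad
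J_n=|u_n|^2\im\beta .
\end{equation}

\begin{lemma}\label{start}
For periodic $\Omega$ and $t=0$ there is a periodic admissible solution.
\end{lemma}

\begin{proof}
By \cite{GF} and Lemma \ref{glue} there is a periodic solution with all
$c_k\in Q$. By \eqref{h1}, $\alpha$ and $\beta$ lie in the lower half-plane. So
$J_n<0<J_{-1}$, and $\im\tau<0$. By \eqref{h2}, $\sigma_0$ and $\sigma_n$ lie
in the upper half-plane. Since $\sigma_j=\tau u_j$, the numbers
$\arg\tau+\omega_j\in(-\pi,\pi/2)$ are arguments of the $\sigma_j$. They form a
concave sequence which is positive at $j=0$ and $j=n$, so they are all
positive.
\end{proof}

\begin{proposition}\label{strict}
If $0<t<\pi/2$, every weakly admissible solution, periodic or not, is
admissible.
\end{proposition}

\begin{proof}
Each step is proved for all syllables before the next one begins. By
\eqref{h1},
\[\arg\alpha\in[-t-\pi/2,\,-t],\qquad
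\arg\beta=t-\omega'_1\in[t-\pi/2,\,0].\]

\emph{Step 1: $\im\tau<0$.} We have $J_n\le0<J_{-1}$, so this follows from
\eqref{flux}. By \eqref{h2}, also $\im\sigma_0>0$ and $\im\sigma_n>0$.

\emph{Step 2: $\omega_j>0$ for $0\le j\le n$.} If $0<j<n$ and $u_j$ is real,
then $u_{j-1}+u_{j+1}=\tau u_j$ lies in the lower half-plane, which is
impossible. Suppose $u_n$ is real. Put $p:=u_{n-1}$ and $s:=1+u_n^2>0$, so that
$u_{n+1}=s/p$. Then
\[u_n\im\tau=\bigl(1-s/|p|^2\bigr)\im p,\qquad
\im\sigma_n=\bigl(1-s/|p|^2\bigr)\im(\lambda p).\]
Both $\im p$ and $\im(\lambda p)$ are nonnegative. So the two left sides cannot
have opposite signs, contradicting Step 1. The case $j=0$ is the case $j=n$ of
the previous syllable.

\emph{Step 3: $\omega_j<\pi/2$ for $0<j<n$.} If $u_j$ is imaginary, then
$u_{j-1}u_{j+1}$ is real. By Step 2 both factors are then imaginary, so $\tau$
is real, a contradiction.

\emph{Step 4: $\im\sigma_j>0$ for $0<j<n$.} For $0\le j\le n$ let
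$\delta_j:=\arg(u_{j+1}/u_j)$, which lies in $(-\pi/2,\pi/2)$. By \eqref{rec},
$\delta_j-\delta_{j-1}$ is the argument of $1+u_j^{-2}$. Hence
\[\delta_0>\delta_1>\dots>\delta_{n-1}\ge\delta_n\ge t-\pi/2 .\]
For $0<j<n$, the ratio $\sigma_j/u_j$ is the sum of two nonzero numbers, with
arguments
\[t-\delta_{j-1}\in(-\pi/2,\pi/2)\qquad\text{and}\qquad
\delta_j-t\in[-\pi/2,\pi/2).\]
So $\re(\sigma_j/u_j)>0$. If $\sigma_j$ were real, it would therefore be
positive, and $\sigma_{j-1}+\sigma_{j+1}=\tau\sigma_j$ would lie in the lower
half-plane. This is impossible.

\emph{Step 5: $\omega'_1>t$.} Otherwise $\beta$ is real and positive. Then
$J_n=0$, so $J_j>0$ for $j<n$, and hence $\omega_n\ge\omega_1\ge t$. Moreover
$u_n+u_n^{-1}=\beta u_{n-1}$ lies in the upper half-plane, so $|u_n|>1$. The
last formula of \eqref{h2} gives
\[\im\sigma_{n+1}=\bigl(|u_n|-|u_n|^{-1}\bigr)\sin(\omega_n+t)
+\beta^2|u_n|\sin(\omega_n-t)>0 .\]
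But $\sigma_{n+1}=\ol{\sigma'_1}$ lies in the lower half-plane, by Step 1 or
Step 4.

\emph{Step 6: $\omega_n<\pi/2$, and hence $\omega_0<\pi/2$.} Now $\arg\beta<0$.
So $u_n+u_n^{-1}=\beta u_{n-1}$ has positive real part, and therefore so does
$u_n$.
\end{proof}

\section{Ruling out all degeneracies}\label{all}

It remains to keep the $c_k$ away from $0$ and $\infty$.

\begin{lemma}\label{bounds}
For each $t_0>0$ there is $C>1$, independent of the word, such that every
periodic admissible solution satisfies the following.
\begin{enumerate}
\item[(a)] If $t\ge t_0$, then $|u_j|\ge1/C$ for $1\le j\le n$, and
$|u_j|\le C^{j+1}$ for $0\le j\le n$.
\item[(b)] If $t_0\le t\le\pi/2-t_0$, then $C^{-1-d}\le|c_k|\le C^{1+d}$, where
$d$ is the distance from $k$ to the nearest hinge.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{rec}, $u_{j-1}$ and $u_{j+1}$ are the roots of
$X^2-\tau u_jX+1+u_j^2$, and $|\tau|\le6$ by Lemma \ref{escape}. So if $u_j$ is
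small, one of them is close to $i$ and the other to $-i$. For $1\le j\le n$,
both have argument in $[t_0-\pi/2,\pi/2]$, so neither is close to $-i$. This
gives the lower bound in (a). Applied to the previous syllable, it bounds
$|u_0|$ from above. The quadratic equation then bounds $|u_1|$, and the linear
recurrence gives the rest of (a).

For (b) it suffices to bound $|u_n|$ from above: this bounds $|u'_0|$ from
below, and the recurrence can also be run backwards. Suppose $u_n\to\infty$
along a sequence of solutions with $t\to t_\infty<\pi/2$. By (a),
$n\to\infty$. Since $u'_0\to0$ and $u'_1\in Q$, we have $u'_1\to i$. So
$u_{n+1}/u_n\to e^{i(t_\infty-\pi/2)}$ by \eqref{h1}. The identity
\[\frac{u_{j-1}}{u_j}=\bigl(1+u_j^{-2}\bigr)\frac{u_j}{u_{j+1}}\]
shows by induction that, for each fixed $l\ge1$, we have $u_{n-l}\to\infty$ and
$u_{n-l}/u_{n-l+1}\to e^{i(\pi/2-t_\infty)}$. Hence
$\omega_{n-l}-\omega_n\to l(\pi/2-t_\infty)$. For large $l$ this exceeds
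$\pi/2$, which is absurd.
\end{proof}

\begin{proposition}\label{exist}
If $\Omega$ has period $m$, there is an $m$--periodic admissible solution for
every $t\in[0,\pi/2)$.
\end{proposition}

\begin{proof}
The set of such $t$ contains $0$ by Lemma \ref{start}. It is open by Lemma
\ref{unique} and the implicit function theorem. If a sequence in it converges
to a point of $(0,\pi/2)$, then by Lemma \ref{bounds} a subsequence of the
solutions converges in $(\C^*)^m$. The limit is weakly admissible, hence
admissible by Proposition \ref{strict}.
\end{proof}

Take $\theta=4t$. Together with Lemmas \ref{glue} and \ref{unique}, this proves
the first two assertions of Theorem \ref{main}. For $\theta\ne0$, Thurston's
description of the completion \cite[Chapter 4]{T} shows that it is $M_\varphi$,
with cone angle $|\theta|$ along $\Sigma$. Only the Delaunay property remains.

\section{Canonicity}\label{canonical}

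\subsection{The convexity condition}
Let $N^\circ$ be $T\times\R$ with the metric given by an admissible solution,
with $\theta=4t>0$. The link $A$ of the ideal vertex is an annulus whose
holonomy is a rotation. So horospheres can be chosen consistently at all the
corners of the tetrahedra, uniquely up to one global scale, and $A$ acquires a
Euclidean metric.

In the periodic case, the completion $N$ of $N^\circ$ is the infinite cyclic
cover of $M_\varphi$. By Thurston's description, $A$ is the Euclidean cone
$\mathcal C$ of angle $\theta$ minus its apex $0$, and the deck group acts on
it cocompactly by similarities. Near the singular line, $N$ is modeled on
$\mathcal C\times(0,\infty)$ with the upper half-space metric, and the ideal
vertex is the end $\infty$ of the line $\{0\}\times(0,\infty)$.

In the hyperboloid model, a horosphere is $\{x:-\langle x,v\rangle=1\}$ for a
null vector $v$. So each vertex of an ideal polyhedron of $N^\circ$ determines
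a null vector.

\begin{definition}\label{delaunay}
A cellulation of $N^\circ$ by convex ideal polyhedra, with all vertices at the
given ideal vertex, is \emph{Delaunay} if each cell $\Delta$ has a linear form
$\ell_\Delta$ which equals $1$ at its vertices and is greater than $1$ at the
other vertices of any cell developed across one of its faces. A finite
cellulation of $V_\varphi$ is Delaunay if its lift is.
\end{definition}

We use Weeks' tilt formula \cite{W}. In an ideal tetrahedron, let $R_p$ be the
circumradius of the horospherical triangle at the vertex $p$, and let
$\theta_{pq}$ be the dihedral angle at the edge $pq$. The \emph{tilt} of the
face opposite $p$ is $R_p-\sum_{q\ne p}R_q\cos\theta_{pq}$. The Delaunay
condition holds across a face if and only if its two tilts have negative sum.

Give each edge the weight $\Lambda:=e^{d/2}$, where $d$ is the signed distance
between its horospheres. In an ideal triangle, the horocyclic arc between edges
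of weights $\Lambda_1,\Lambda_2$ has length $\Lambda_3/(\Lambda_1\Lambda_2)$.
Comparing with the shape of the link triangles, we find that the weights of the
right, left, top and bottom edges of $\Delta_k$ satisfy
\begin{equation}\label{weights}
\Lambda_r/\Lambda_l=|c_k|,\qquad\Lambda_+\Lambda_-=\Lambda_l^2\,|1+c_k^2| .
\end{equation}

\begin{proposition}\label{tilt}
Consider a syllable starting at the hinge $k$, and scale the horospheres so
that its pivot has weight $1$. For $0\le j<n$, the sum of the tilts at either
face of $S_{k+j}$ is
\[\frac{\im\tau}{2\sin\omega_j\sin\omega_{j+1}} .\]
Hence an admissible solution makes the layered triangulation Delaunay.
\end{proposition}

\begin{proof}
Put $a:=u_j$, $b:=u_{j+1}$ and $\omega:=\omega_j$. By \eqref{weights}, the
tetrahedron below $S_{k+j}$ has side edges of weights $1$ and $|a|$, and
diagonals of weights $\Lambda_+=|b|$ and $\Lambda_-=|1+a^2|/|b|$. Its dihedral
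angles are $\pi-2\omega$ at the diagonals and $\omega\pm\eta$ at the side
edges, where
\[\cos\eta=\frac{\re(a+a^{-1})}{|a+a^{-1}|}
=\frac{(1+|a|^2)\cos\omega}{|1+a^2|}.\]
By the law of sines, the circumradius is $R_+=\Lambda_-/(2|a|\sin2\omega)$ at
the ends of the top diagonal, and $R_-=\Lambda_+/(2|a|\sin2\omega)$ at the ends
of the bottom one. A top face is opposite an end of the bottom diagonal, so its
tilt is
\[2R_-\cos^2\omega-2R_+\cos\omega\cos\eta
=\cot\omega_j\;\frac{|b|^2-|a|^2-1}{2|a||b|}.\]
The tilt from the tetrahedron above is obtained by exchanging $a$ and $b$. The
sum of the two is
\[\frac{(|b|^2-|a|^2)\sin(\omega_{j+1}-\omega_j)-\sin(\omega_j+\omega_{j+1})}
{2|a||b|\sin\omega_j\sin\omega_{j+1}},\]
and by \eqref{tau} the numerator is $|a||b|\im\tau$.
\end{proof}

\subsection{Uniqueness}
Let $G$ be the positive continuous function on $N^\circ$ equal to $\ell_\Delta$
on each tetrahedron $\Delta$. Near an interior point of a face, $G$ is the
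minimum of the two adjacent linear forms.

\begin{proposition}
For $0<\theta<2\pi$, $\HH$ is the only Delaunay cellulation of $V_\varphi$.
\end{proposition}

\begin{proof}
Let $G'$ be the function defined by another one, and let $\Delta'$ be one of
its cells. Extend $G$ homogeneously, with degree one, to the cone over
$\Delta'$ in Minkowski space. The extension is concave along generic segments,
hence concave. A geodesic ray tending to a vertex $v$ of $\Delta'$ is
eventually vertical in $\mathcal C\times(0,\infty)$, so it eventually stays in
one tetrahedron with vertex $v$. Thus $G$ tends to $1$ along every segment
ending at $v$. By concavity, $G\ge\ell_{\Delta'}=G'$ on $\Delta'$.

By symmetry $G=G'$. The cells are the maximal domains of linearity of this
function, so they coincide.
\end{proof}

Theorem \ref{main} is proved. We record two more properties of $G$. Place a
vertex of a tetrahedron at $\infty$, with its horosphere at height $1$. Let
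$P_1,P_2,P_3$ be the other vertices, and let $r_\nu$ be the inverse of the
weight of the edge $\infty P_\nu$. At height $y$ above the point
$z=\sum b_\nu P_\nu$, where $\sum b_\nu=1$, we have
\begin{equation}\label{height}
2G=y+\frac1y\sum_\nu b_\nu\bigl(r_\nu^2-|z-P_\nu|^2\bigr).
\end{equation}
Indeed, the right side has the form $(y^2+|z|^2+\text{affine}(z))/y$, so it is
a linear form, and it takes the value $2$ at the four null vectors.

\begin{lemma}\label{lip}
In the periodic case, each $\ell_\Delta$ is positive on the future light cone.
So it is a multiple of $\cosh d(\cdot,o_\Delta)$ for a point
$o_\Delta\in\mathbb H^3$, and $f:=\log2G$ satisfies $|\nabla f|<1$ on each
tetrahedron.
\end{lemma}

\begin{proof}
Let $v$ be a future null vector not proportional to a vertex of $\Delta$. From
almost every $x\in\Delta$, the ray $\gamma$ in $N$ which starts towards $v$
avoids the edges and the singular line, and so continues forever. Let
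$g:=G\circ\gamma$. The function $(g+g')e^{-s}$ is constant inside tetrahedra
and drops at each face crossed, and at least one face is crossed. If it ever
became negative, then $g$ would eventually become negative. So its initial
value, which is $\ell_\Delta(v)/(-\langle x,v\rangle)$, is positive.
\end{proof}

\section{An example: $R^nL^n$}\label{example}

Here $t$ is complex again, with the convention of Section \ref{traces}.

\begin{fact}\label{quadrant}
If a nonzero sequence $(v_j)_{j\in\Z}$ in $\ol Q$ satisfies
$v_{j-1}+v_{j+1}=\tau v_j$, then $\tau$ is real and $\tau\ge2$.
\end{fact}

Indeed, write $\tau=\xi+\xi^{-1}$. If $|\xi|\ne1$, a multiple of $\xi^{\pm j}$
dominates at one end, which forces $\xi>0$. If $|\xi|=1$ and $\xi\ne\pm1$, the
partial sums are bounded. As the terms lie in a quadrant, they tend to $0$, so
$v=0$. If $\xi=-1$, then $v_{j-1}+2v_j+v_{j+1}=0$ gives $v=0$.

\begin{proof}[Proof of Theorem \ref{sharp}]
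Suppose that the triangulation for $R^nL^n$ is geometric at $h=4it$ for
infinitely many $n$. By Lemma \ref{unique}, $|\re t|<\pi/2$. We must show that
$t$ is real. We pass to subsequences freely, and argue in either of the two
syllables.

By Lemma \ref{escape} we may assume $\tau\to\tau_\infty$. Rescale $(u_j)$
around $j=\lfloor n/2\rfloor$ and take a limit. Easy Fact \ref{quadrant} gives
$\tau_\infty\ge2$. Suppose $\tau_\infty>2$. Then $|\sigma_j|\le2$ for
$0\le j\le n$, by Lemma \ref{escape}. A limit of $(\sigma_j)$ around the middle
of the syllable is a bounded bi-infinite solution of the linear recurrence,
hence zero. So \eqref{markov} gives $4\sin^2t=\tau_\infty^2>4$, which is
impossible for $|\re t|<\pi/2$.

Thus $\tau\to2$ in both syllables, and $\sigma_n\to2$ by \eqref{h2}. Now
\[\sigma_n=\tau u_n\cos t-i(u_{n+1}-u_{n-1})\sin t,\qquad
(u_{n+1}-u_{n-1})^2=(\tau^2-4)u_n^2-4 .\]
Since $\cos t\ne0$, these equations show that $u_n$ is bounded, say $u_n\to c$.
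They also show that $u_{n-l}\to c\pm li$ for each fixed $l$. The sign is $+$,
because these limits lie in $\ol Q$ for $l\ge0$. Therefore
$2=2c\cos t-2\sin t$, that is,
\[c=\tan(\pi/4+t/2).\]
In the other syllable $t$ is replaced by $\ol t$, so the limit there is
$\ol c$. Both $c$ and $\ol c$ lie in $\ol Q$. Hence $c$ is real, and so is $t$.
\end{proof}

\section{Infinite words}\label{ends}

We prove Theorem \ref{infinite}. Let $t=\theta/4$, and let $\Omega$ be the word
of the line from $\nu^-$ to $\nu^+$. Approximate $\Omega$ by periodic words
which agree with it on longer and longer intervals around $0$. By Lemma
\ref{bounds}(b), a subsequence of their admissible solutions converges
termwise. The limit satisfies the same bounds, and it is admissible by
Proposition \ref{strict}.

We obtain a hyperbolic metric on $N^\circ=T\times\R$ for which the layered
triangulation is geometric, and Delaunay by Proposition \ref{tilt}. By Lemma
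\ref{lip} and passage to the limit, $f=\log2G$ is $1$--Lipschitz. It remains to
identify the completion. The constants $C$ below depend only on $\theta$.

\subsection{The link}
For a hinge $k$, let $\gamma_k\subset A$ be the link of $S_k$, a closed curve
made of six segments. Let $s_k$ be its length. In the approximating manifolds,
$\gamma_k$ encircles the apex of $\mathcal C$, so it lies within distance
$Cs_k$ of it. Consequently the isometries of the approximating links with
$\mathcal C\smallsetminus\{0\}$ subconverge to a local isometry
$A\to\mathcal C$.

This limit is injective and misses the apex. Indeed, distinct points of $A$
have disjoint flat disk neighborhoods, and these persist in the approximating
links. So we regard $A$ as an annulus in $\mathcal C$ around the apex.

\begin{lemma}\label{scale}
As the hinge $k$ tends to infinity, $s_k\to0$ in the direction of the apex and
$s_k\to\infty$ in the other direction. In particular $A\cup\{0\}$ is an open
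disk.
\end{lemma}

\begin{proof}
By \eqref{weights} and Lemma \ref{bounds}(b), all the edges of
$\Delta_{k-1},\Delta_k,\Delta_{k+1}$ have comparable weights. So the inverses
of these weights, and all the sides of the link triangles of these tetrahedra,
lie between $s_k/C$ and $Cs_k$.

The three tetrahedra cannot all be nearly flat. Otherwise $w_{k-1}$, $w_{k+1}$
and $\im\log(2\cosh\zeta_k)$ would all be close to multiples of $\pi/2$, and by
\eqref{E} so would $t$. Hence one of their link triangles has area at least
$s_k^2/C$. It lies within distance $Cs_k$ of the apex, and it arises in this
way for at most three hinges. Comparing areas, we see that only finitely many
$s_k$ lie in any given interval $[\rho,2\rho]$.

On the side of the apex, these triangles lie in a bounded region, so $s_k\to0$.
On the other side, the $\gamma_k$ enclose a fixed disk. So $s_k$ is bounded
below, and therefore tends to $\infty$.
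\end{proof}

\subsection{The singular line}
Choose a continuous function $\rho$ on $A$, tending to $0$ at the apex, such
that $\rho(z)$ exceeds the diameter of every link triangle containing $z$. Let
\[W:=\{(z,y):z\in A,\ y\ge\rho(z)\}.\]

Above a triangle of diameter $d$, the points of height greater than $d$ lie in
the corresponding tetrahedron. They form a neighborhood of one vertex, and the
four such neighborhoods in a tetrahedron are disjoint. Indeed, a symmetry of
the tetrahedron exchanging $\infty$ with another vertex sends height $y$ to
height at most $d^2/y$.

So $W$ embeds in $N^\circ$ as a neighborhood of the puncture times $\R$. Adding
the line $\{0\}\times(0,\infty)$ to $W$ turns it into a copy of $D^2\times\R$.
This turns $N^\circ$ into a cone manifold $N\cong\ol T\times\R$ with angle
$\theta$ along $\{0\}\times\R$.

\subsection{Completeness}
It suffices to show that every path of finite length in $N^\circ$ accumulates
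somewhere in $N$. The function $f$ is bounded along the path, and it is proper
on each tetrahedron. So we may assume that the path meets infinitely many
tetrahedra. It then contains points $x_k\in S_k$ for infinitely many hinges
$k$.

An ideal triangle is covered by three corners. In each corner, with the vertex
at $\infty$, the height is at least $\sqrt3/2$ times the length of the base. So
$x_k$ lies above a point $z_k\in\gamma_k$, at a height $y_k\ge s_k/C$, and
\eqref{height} gives
\[\tfrac23\,y_k\le2G(x_k)\le Cy_k .\]
Thus the $y_k$ stay in a compact subset of $(0,\infty)$, and the $s_k$ are
bounded. By Lemma \ref{scale}, $s_k\to0$, so $z_k\to0$. The points $x_k$
therefore lie eventually in $W$, and accumulate on the singular line. Hence $N$
is complete.

Finally, for a hinge $k$, draw on $S_k$ the simple closed curve parallel to the
pivot edge, crossing each of the other two edges midway between its
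horospheres. The crossing points have height comparable to $s_k$. So the curve
has bounded length, and $f=\log s_k+O(1)$ on it. By Lemma \ref{scale} these
curves exit the two ends as $k\to\pm\infty$, and their slopes tend to
$\nu^\pm$. Theorem \ref{infinite} is proved.

\section{Applications}\label{applications}

Throughout this section $\Omega$ is periodic.

\subsection{Orbifolds and closed bundles}
If $\theta=2\pi/p$ with $p\ge2$ an integer, then $N=\mathbb H^3/\Gamma$ for a
Kleinian group $\Gamma$. Put the ideal vertex at $\infty$. The \emph{Ford
domain} $F$ is the region above the isometric hemispheres of the elements of
$\Gamma$ which do not fix $\infty$.

\begin{corollary}\label{ford}
For every $\varphi$ and every $p\ge2$, the cell structure of $\partial F$ is
dual to the triangulation induced by $\HH$ on the link of $\infty$.
\end{corollary}

\begin{proof}
The domain $F$ consists of the points at least as close to the horosphere at
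$\infty$ as to any of its $\Gamma$--translates. Let $\Delta$ be a lifted
tetrahedron, and let $v$ be the null vector of a translate which is not at a
vertex of $\Delta$. A generic ray from $x\in\Delta$ to $v$ ends in a
tetrahedron with vertex $v$. Along it, the function $(g+g')e^{-s}$ of Lemma
\ref{lip} drops from $\ell_\Delta(v)/(-\langle x,v\rangle)$ to
$1/(-\langle x,v\rangle)$. So $\ell_\Delta(v)>1$.

Thus $o_\Delta$ is equidistant from the four horospheres of $\Delta$, and
strictly farther from all the others. For each edge ending at $\infty$, the
points $o_\Delta$ of the tetrahedra around it therefore span a face of $F$.
These faces fit together as the cells dual to the link. They form a surface
without boundary, invariant under a cocompact group of similarities of $\C^*$.
This surface projects onto $\C^*$, so it is all of $\partial F$.
\end{proof}

\begin{corollary}
Let $X\to\ol T$ be a finite cover branched only over $0$, with all local
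degrees over $0$ equal to $p\ge2$. Let $\psi$ be a lift of $\varphi$ to $X$.
Then $\HH$ lifts to a positively oriented spun triangulation of the closed
hyperbolic mapping torus of $\psi$.
\end{corollary}

\begin{proof}
The cone metric of angle $2\pi/p$ pulls back to a smooth hyperbolic metric.
\end{proof}

\subsection{The singular geodesic}

\begin{corollary}
Let $0<\theta<2\pi$. A closed curve in $M_\varphi$ which winds $d\ne0$ times
around the base circle has length at least $|d|$ times the length of $\Sigma$.
Equality holds only for curves contained in $\Sigma$.
\end{corollary}

\begin{proof}
By self-similarity, the sum in \eqref{height} is $O(|z|^2)$, where $|z|$ is the
distance to the apex. So $f$ extends continuously to the singular line of $N$,
where it equals the arclength parameter $\log y$. The generator of the deck
group rescales the horospheres, so it changes $f$ by a constant, which must be
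plus or minus the length of $\Sigma$. Now apply Lemma \ref{lip}.
\end{proof}

\subsection{Volume estimates}
Let $\mathcal V(x,y,z)$ be the volume of the ideal tetrahedron with angles
$x,y,z$, and put
\[v(\theta):=\max_{\theta/4\le w\le\pi/2}
\mathcal V(w+\theta/4,\ w-\theta/4,\ \pi-2w).\]
The case $\theta=0$ of the following bound is due to Futer
\cite[Appendix]{GF}, and we use his choice of test angles.

\begin{corollary}
If a period of $\Omega$ has $2q$ syllables and $0\le\theta<2\pi$, then the
volume is at least $2q\,v(\theta)$. Equality holds for $(RL)^q$.
\end{corollary}

\begin{proof}
With $B$ as in Lemma \ref{unique}, consider the angles $w_k\pm\eta_k$ and
$\pi-2w_k$, where $\eta_k:=(Bw)_k+(\varepsilon_{k-1}-\varepsilon_k)t/2$. The
total volume is a concave function of $w$ on the polytope where these angles
are nonnegative \cite[Section 6]{GF}. Put $a:=\re\zeta$. At our solution, the
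law of sines and the real part of \eqref{E} show that the differential of the
volume is
\[2\sum_k\bigl(\log|2\cosh\zeta_k|\,dw_k-a_k\,d\eta_k\bigr)
=2\bigl(Ba\cdot dw-a\cdot B\,dw\bigr)=0 .\]
So the solution is the maximum. A constant sequence $w\in[t,\pi/2]$ gives each
hinge the angles $w\pm t$ and $\pi-2w$, and gives the other tetrahedra volume
zero. This proves the inequality.

For $(RL)^q$, let $u\in Q$ satisfy $u+u^{-1}=\lambda$. Taking $u_1=u$ and
$u_0=1/\ol u$ in every syllable solves \eqref{M}. So the maximizing sequence
$(w_k)$ is constant.
\end{proof}

\end{document}
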